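\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[inner=3cm,outer=3cm,top=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\title{Probabilistic Schubert Calculus: a short proof of the asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{LM} Lerario and Mathis showed that, for fixed $k$ and $n\to\infty$, the expected degree of the real Grassmannian $\G(k,n)$ satisfies
$$\delta_{k,n}=a_k\cdot (b_k)^n\cdot n^{-\frac{k(k+1)}{4}}\left(1+\OO(n^{-1})\right).$$
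We give a short proof of their theorem, with its constants and its error term. The proof shows that the Segre zonoid fills the fraction $\left(\frac{k+1}{k+2}\right)^{k(k+3)/4}+\OO(n^{-1})$ of its circumscribed ball. The only computation this requires about the zonoid is the variance of a quadratic form on the sphere. The constant $a_k$, expressed in \cite{LM} through an integral over real-rooted polynomials, comes out in closed form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A random enumerative problem}
This note is about the following question.
\begin{center}
\emph{How many real $k$-planes in $\RP^n$ should one expect to meet\\ $(k+1)(n-k)$ random subspaces of dimension $n-k-1$, when $n$ is large?}
\end{center}
Write $\G(k,n)$ for the Grassmannian of projective $k$-planes in $\RP^n$, and $N=(k+1)(n-k)$ for its dimension. Draw $L_1,\dots,L_N\in\G(n-k-1,n)$ independently from the $O(n+1)$-invariant probability measure. The \emph{expected degree} of $\G(k,n)$ is
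$$\delta_{k,n}:=\E\,\#\left\{\ell\in\G(k,n)\ |\ \ell\cap L_i\neq\emptyset\text{ for } i=1,\dots,N\right\}.$$

\subsection{Earlier work on \emph{Probabilistic Schubert calculus}}
B\"urgisser and Lerario \cite{PSC} introduced these numbers and expressed them through the volume of a convex body $C(k,n)\subset\R^N$, the \emph{Segre zonoid} (Proposition~\ref{prop:BL} below). They compared this body with its circumscribed ball, and showed that for fixed $k$ the logarithms of the two volumes differ by $\OO(\log n)$. For $k=1$ they found the exact asymptotic by Laplace's method \cite[Theorem 6.8]{PSC}.

Lerario and Mathis \cite{LM} then obtained the exact asymptotic for every $k$. The more recent paper \cite{BBLM} refers to these two works for the result, and we know of no other proof.

\subsection{Main Results}
We prove the theorem of Lerario and Mathis in the following form.

\begin{thm}\label{thm:main}
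Fix an integer $k>0$. As $n\to\infty$,
$$\delta_{k,n}=a_k\cdot (b_k)^n\cdot n^{-\frac{k(k+1)}{4}}\left(1+\OO(n^{-1})\right),$$
where
\begin{equation}\label{eq:ab}
b_k=\left(\frac{\Gamma\left(\frac{k+2}{2}\right)}{\Gamma\left(\frac{k+1}{2}\right)}\sqrt{\pi}\right)^{k+1},
\qquad
a_k=\frac{2^{\frac{k(k-1)}{4}}}{\pi^{\frac k2}\,(b_k)^k}\left(\frac{k+1}{k+2}\right)^{\frac{k(k+3)}{4}}\prod_{j=2}^{k+1}\Gamma\left(\frac j2\right).
\end{equation}
\end{thm}

The first values are
$$a_1=\frac{8}{3\pi^{5/2}},\quad b_1=\frac{\pi^2}{4},\qquad a_2=\frac{9\sqrt3}{2048\sqrt{2\pi}},\quad b_2=8,$$
as in \cite{PSC,LM}. In Section~\ref{sec:Lambda} we check that $a_k$ equals the constant of \cite[Section 3.1]{LM} for every $k$. (The introduction of the arXiv version of \cite{LM} misprints this constant; see Remark~\ref{rk:misprint}.)

Theorem~\ref{thm:main} follows by Stirling's formula from a geometric statement. Let $B\subset\R^N$ be the unit ball, and let $|\cdot|$ denote volume.

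\begin{thm}\label{thm:ratio}
Fix an integer $k>0$, and let $R$ be the circumradius of $C(k,n)$, given in \eqref{eq:hR}. As $n\to\infty$,
$$\frac{|C(k,n)|}{|RB|}=\left(\frac{k+1}{k+2}\right)^{\frac{k(k+3)}{4}}\left(1+\OO(n^{-1})\right).$$
\end{thm}

\begin{rk}
The proof in \cite{LM} integrates a radial function over singular values. It finds the Hessian of that function from third derivatives of the support function, using Schur's Lemma and spherical moments up to order six. The maximum lies at a corner of the domain, where the density vanishes. Laplace's method is therefore applied ray by ray, and an angular integral remains in the answer. Three changes remove these steps.
\begin{enumerate}
\item We work with the \emph{square} of the support function. It is the squared Euclidean norm minus a variance, so its Hessian comes from a first order expansion. Legendre duality then just inverts this Hessian.
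\item We use triangular matrices in place of singular values. The critical point becomes an interior point with positive density, and the textbook form of Laplace's method gives the error $\OO(n^{-1})$.
\item We treat the zonoid and the ball by the same integral. All constants cancel, except for a ratio of two Hessian determinants.
\end{enumerate}
The comparison with the ball and the use of Laplace's method go back to \cite{PSC}. The idea of inverting the gradient of the support function is used in \cite{LM}, and Legendre duality is a form of it. The only statements from these papers that the proof relies on are the two exact formulas in Proposition~\ref{prop:BL}, which are also where \cite{LM} starts.
\end{rk}

\subsection{Structure of the paper}
Section~\ref{sec:prel} collects classical tools and introduces the Segre zonoid. Both theorems are proved in Section~\ref{sec:asymp}. Section~\ref{sec:Lambda} is not needed for the proofs, and serves to compare \eqref{eq:ab} with the formula of \cite{LM}.

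\section{Preliminaries}\label{sec:prel}

Spaces of matrices carry the scalar product $\langle X,A\rangle=\tr(X^TA)$. The symbol $\|\cdot\|$ always denotes the Euclidean norm, of a vector or of a matrix.

\subsection{Convex bodies}
The \emph{Legendre transform} of a convex function $f:\R^N\to\R$ is
$$f^*(X):=\sup_{A}\left(\langle X,A\rangle-f(A)\right).$$
Let $K\subset\R^N$ be a convex body whose support function $h$ is a norm, and let $f=h^2/2$. Maximizing first along rays gives $f^*(X)=\frac12\left(\max_{h(A)=1}\langle X,A\rangle\right)^2$. Hence $f^*$ is continuous and $\{f^*\le s\}=\sqrt{2s}\,K$. For $m>0$ it follows that $\int e^{-mf^*}=|K|\int_0^\infty me^{-ms}(2s)^{N/2}\dd s$. Dividing by the same identity for $B$ we get
\begin{equation}\label{eq:vol}
\frac{|K|}{|B|}=\frac{\int_{\R^N}e^{-mf^*(X)}\dd X}{\int_{\R^N}e^{-m\|X\|^2/2}\dd X}.
\end{equation}
We also recall that the Legendre transform inverts Hessians (see \cite[Section 26]{Roc} for background).

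\begin{lemma}\label{lem:legendre}
Let $f$ be convex, and smooth near $A_0$ with $\nabla^2f(A_0)$ invertible. Then $f^*$ is smooth near $X_0=\nabla f(A_0)$, and
$$f^*(X_0)=\langle X_0,A_0\rangle-f(A_0),\qquad \nabla f^*(X_0)=A_0,\qquad \nabla^2f^*(X_0)=\left(\nabla^2f(A_0)\right)^{-1}.$$
\end{lemma}
\begin{proof}
Let $\psi$ be the smooth local inverse of $\nabla f$ with $\psi(X_0)=A_0$. For $X$ near $X_0$, the concave function $A\mapsto\langle X,A\rangle-f(A)$ has a critical point, hence a global maximum, at $\psi(X)$. So $f^*(X)=\langle X,\psi(X)\rangle-f(\psi(X))$, and differentiating gives $\nabla f^*=\psi$.
\end{proof}

\subsection{Triangular coordinates}
Let $\mathcal T$ be the set of upper triangular $p\times p$ matrices $T=(t_{ij})$ with positive diagonal, an open subset of $\R^{p(p+1)/2}$. The next lemma is the integral form of the Gram--Schmidt process, known in statistics as the Bartlett decomposition \cite{Bar}.

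\begin{lemma}\label{lem:bartlett}
Let $m\geq p$. There is a constant $c_{m,p}>0$ such that every continuous $F:\R^{m\times p}\to[0,\infty)$ invariant under left multiplication by $O(m)$ satisfies
$$\int_{\R^{m\times p}}F(X)\dd X=c_{m,p}\int_{\mathcal T}F\begin{pmatrix}T\\0\end{pmatrix}\prod_{j=1}^p t_{jj}^{\,m-j}\dd T.$$
\end{lemma}
\begin{proof}
We reduce the columns one at a time. Suppose that the first $j-1$ columns vanish in rows $j,\dots,m$. The group $O(m-j+1)$ acting on these rows fixes those columns, and preserves Lebesgue measure on columns $j+1,\dots,p$. So the integral of $F$ over columns $j+1,\dots,p$ depends on $(x_{jj},\dots,x_{mj})$ only through its norm $t_{jj}$. Polar coordinates replace this vector by $(t_{jj},0,\dots,0)$, with the measure $|S^{m-j}|\,t_{jj}^{\,m-j}\dd t_{jj}$.
\end{proof}

\subsection{Laplace's method}
We need only the case of a nondegenerate interior minimum \cite[Chapter IX]{Wong}. We include the standard argument to show where the error term comes from.

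\begin{prop}\label{prop:laplace}
Let $U\subset\R^d$ be open, and let $\phi:U\to\R$ and $w:U\to(0,\infty)$ be continuous, and smooth near $x_0\in U$. Suppose that $\phi(x)\geq\phi(x_0)+\frac12\|x-x_0\|^2$ on $U$, and that $\int_Uwe^{-m_0\phi}<\infty$ for some $m_0$. Then $H=\nabla^2\phi(x_0)$ is positive definite and, as $m\to\infty$,
$$\int_Uwe^{-m\phi}\dd x=\left(\frac{2\pi}{m}\right)^{\frac d2}\frac{w(x_0)e^{-m\phi(x_0)}}{\sqrt{\det H}}\left(1+\OO(m^{-1})\right).$$
\end{prop}
\begin{proof}
We may take $x_0=0$ and $\phi(0)=0$. The lower bound on $\phi$ gives $\nabla\phi(0)=0$ and $H\geq\mathrm{Id}$. It also shows that the region $\|x\|>m^{-1/3}$ contributes $\OO(e^{-m^{1/3}/2})$. In the remaining ball put $x=z/\sqrt m$. There $\|z\|^3\leq\sqrt m$, and Taylor's formula gives, uniformly,
$$we^{-m\phi}=e^{-\langle Hz,z\rangle/2}\left(w(0)+\frac{q(z)}{\sqrt m}+\OO\left(\frac{1+\|z\|^6}{m}\right)\right),$$
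where $q$ is an odd polynomial. The term with $q$ integrates to zero over the ball $\|z\|\leq m^{1/6}$, and the Gaussian tail outside this ball is smaller than any power of $1/m$.
\end{proof}

\subsection{The Segre zonoid}
From here on we write
$$p:=k+1,\qquad m:=n-k,\qquad N=pm,$$
and assume $m\geq p$. Let $x\in\R^p$ and $y\in\R^m$ be independent standard Gaussian vectors. Then $u:=x/\|x\|$ is uniform on $S^{p-1}$ and independent of $\|x\|$.

\begin{df}
The \emph{Segre zonoid} $C(k,n)\subset\R^{m\times p}$ is the convex body with support function $A\mapsto\frac12\E|y^TAx|$, that is, the expectation of the random segment $[0,yx^T]$.
\end{df}

\begin{prop}[{\cite[Corollary 5.2, and Equations (2.11), (2.14)]{PSC}}]\label{prop:BL}
The expected degree is given by
$$\delta_{k,n}=\frac{N!}{2^N}\cdot|\G(k,n)|\cdot|C(k,n)|,\qquad\text{where}\qquad |\G(k,n)|=\pi^{\frac N2}\prod_{j=1}^p\frac{\Gamma\left(\frac j2\right)}{\Gamma\left(\frac{m+j}{2}\right)}.$$
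\end{prop}

Averaging over $y$ gives $\frac12\E|y^TAx|=(2\pi)^{-1/2}\,\E\|x\|\cdot\E\|Au\|$, and $\E\|x\|=\sqrt2\,\Gamma(\frac{p+1}{2})/\Gamma(\frac p2)$. So $C(k,n)=R\cdot K_m$, where $K_m$ has support function $h_m$ and
\begin{equation}\label{eq:hR}
h_m(A):=\sqrt p\ \E\|Au\|,\qquad R:=\frac{1}{\sqrt{\pi p}}\frac{\Gamma\left(\frac{p+1}{2}\right)}{\Gamma\left(\frac p2\right)}.
\end{equation}
The function $h_m$ is a norm on $\R^{m\times p}$. Since $p\,\E\|Au\|^2=\|A\|^2$, the convex function $f_m:=h_m^2/2$ is
\begin{equation}\label{eq:var}
f_m(A)=\frac12\|A\|^2-\frac p2\Var\|Au\|.
\end{equation}
In particular $h_m(A)\leq\|A\|$, with equality when $A$ has orthonormal columns. Thus $R$ is the circumradius of $C(k,n)$, as found in \cite[Lemma 5.10]{PSC}, and
\begin{equation}\label{eq:lower}
f_m^*(X)\geq\frac12\|X\|^2.
\end{equation}

\section{Asymptotics}\label{sec:asymp}

The integer $k>0$ is now fixed, and implied constants may depend on it. We write $f:=f_p$ for the function \eqref{eq:var} on \emph{square} matrices, and define on $\mathcal T$
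$$\phi_0(T):=\frac12\|T\|^2-\sum_{j=1}^p\log t_{jj},\qquad \phi_1(T):=f^*(T)-\sum_{j=1}^p\log t_{jj},\qquad w(T):=\prod_{j=1}^pt_{jj}^{-j}.$$
None of these three functions depends on $m$.

\subsection{The zonoid and its circumscribed ball}
We first reduce the ratio of volumes to a fixed dimension.

\begin{prop}\label{prop:reduction}
For all $m\geq p$ the two integrals below are finite, and
$$\frac{|C(k,n)|}{|RB|}=\frac{\int_{\mathcal T}we^{-m\phi_1}\dd T}{\int_{\mathcal T}we^{-m\phi_0}\dd T}.$$
\end{prop}
\begin{proof}
The function $f_m$ is invariant under left multiplication by $O(m)$, hence so is $f_m^*$. Let $X=\binom T0$ with $T\in\mathcal T$. Replacing the last $m-p$ rows of $A$ by zeros leaves $\langle X,A\rangle$ unchanged and does not increase $h_m(A)$. Therefore $f_m^*(X)=f^*(T)$. Now take $K=K_m$ in \eqref{eq:vol}, where both integrals are finite, and apply Lemma~\ref{lem:bartlett} to each of them.
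\end{proof}

Next we expand $f^*$ at the identity matrix $I$. Let $P$ be the orthogonal projection of $\R^{p\times p}$ onto the symmetric matrices of trace zero.

\begin{prop}\label{prop:hess}
The function $f^*$ is smooth near $I$, and
$$f^*(I+Z)=\frac12\|I+Z\|^2+\frac1p\|PZ\|^2+\OO(\|Z\|^3).$$
\end{prop}
\begin{proof}
For $A$ near $I$ the norm $\|Au\|$ is bounded away from zero on $S^{p-1}$, so $f$ is smooth there. Put $S=PZ$. Uniformly in $u$,
$$\|(I+Z)u\|=1+u^TZu+\OO(\|Z\|^2)=1+\frac{\tr Z}{p}+u^TSu+\OO(\|Z\|^2).$$
Diagonalizing $S$ shows that $x^TSx=\|x\|^2\,u^TSu$ has mean $0$ and variance $2\|S\|^2$. Since $\|x\|$ is independent of $u$ and $\E\|x\|^4=p(p+2)$, we get $\Var(u^TSu)=\frac{2\|S\|^2}{p(p+2)}$. So \eqref{eq:var} becomes
$$f(I+Z)=\frac12\|I+Z\|^2-\frac{1}{p+2}\|PZ\|^2+\OO(\|Z\|^3).$$
In other words $f(I)=\frac p2$, $\nabla f(I)=I$ and $\nabla^2f(I)=\mathrm{Id}-\frac{2}{p+2}P$. As $P^2=P$, the inverse of this Hessian is $\mathrm{Id}+\frac2pP$. The claim follows from Lemma~\ref{lem:legendre}.
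\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
By \eqref{eq:lower} and the inequality $\log t\leq t-1$,
$$\phi_1(T)\geq\phi_0(T)\geq\frac p2+\frac12\|T-I\|^2\qquad\text{for all }T\in\mathcal T.$$
By Proposition~\ref{prop:hess}, both functions are smooth near $I$ and equal $\frac p2$ at $I$. So Proposition~\ref{prop:laplace} applies to both integrals in Proposition~\ref{prop:reduction}, and
$$\frac{|C(k,n)|}{|RB|}=\left(\frac{\det\nabla^2\phi_1(I)}{\det\nabla^2\phi_0(I)}\right)^{-\frac12}\left(1+\OO(m^{-1})\right).$$
The ratio of determinants can be computed in any linear coordinates. For $Z$ upper triangular we use $Y=\frac12(Z+Z^T)$, which ranges bijectively over the symmetric matrices. We have $PY=PZ$ and $\|Y\|^2=\frac12\|Z\|^2+\frac12\sum_jz_{jj}^2$. Expanding the logarithms and using Proposition~\ref{prop:hess} gives
\begin{align*}
\phi_0(I+Z)&=\frac p2+\|Y\|^2+\OO(\|Y\|^3),\\
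\phi_1(I+Z)&=\frac p2+\|Y\|^2+\frac1p\|PY\|^2+\OO(\|Y\|^3).
\end{align*}
The projection $P$ has rank $\frac{p(p+1)}{2}-1=\frac{k(k+3)}{2}$. The ratio of determinants is therefore $\left(1+\frac1p\right)^{k(k+3)/2}=\left(\frac{k+2}{k+1}\right)^{k(k+3)/2}$.
\end{proof}

\subsection{Asymptotic of the expected degree}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $|B|=\pi^{N/2}/\Gamma(\frac N2+1)$, so the duplication formula gives $2^{-N}N!\,|B|=\pi^{(N-1)/2}\,\Gamma(\frac{N+1}{2})$. Also $(\pi R)^N=(b_k)^m\,p^{-N/2}$ by \eqref{eq:hR}. As $\Gamma(\frac12)=\sqrt\pi$, Proposition~\ref{prop:BL} takes the form
\begin{equation}\label{eq:exact}
\delta_{k,n}=\frac{|C(k,n)|}{|RB|}\cdot(b_k)^m\cdot\frac{\Gamma\left(\frac{N+1}{2}\right)}{p^{N/2}\prod_{j=1}^p\Gamma\left(\frac{m+j}{2}\right)}\cdot\prod_{j=2}^p\Gamma\left(\frac j2\right).
\end{equation}
Stirling's formula says that $\Gamma(s+c)=\sqrt{2\pi}\,s^{s+c-1/2}e^{-s}\left(1+\OO(s^{-1})\right)$ for fixed $c$. We use it with $s=N/2$ in the numerator and $s=m/2$ in the denominator. Since $\sum_{j=1}^p\frac{j-1}{2}=\frac{k(k+1)}{4}$, this gives
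$$\frac{\Gamma\left(\frac{N+1}{2}\right)}{p^{N/2}\prod_{j=1}^p\Gamma\left(\frac{m+j}{2}\right)}=(2\pi)^{-\frac k2}\left(\frac m2\right)^{-\frac{k(k+1)}{4}}\left(1+\OO(m^{-1})\right).$$
Insert this and Theorem~\ref{thm:ratio} into \eqref{eq:exact}. The result follows from $(b_k)^m=(b_k)^{n}/(b_k)^{k}$ and $m=n\left(1+\OO(n^{-1})\right)$.
\end{proof}

\section{The integral over real-rooted polynomials}\label{sec:Lambda}

Let $\mathcal R_k$ be the set of $c\in\R^k$ for which $t^{k+1}+c_1t^{k-1}-c_2t^{k-2}+\dots\pm c_k$ has only real roots, and let $\Lambda_k:=\int_{\mathcal R_k}e^{c_1}\dd c$. The leading constant is written in \cite[Section 3.1]{LM} as
\begin{equation}\label{eq:LM}
\Lambda_k\,\frac{2^{\frac{k(k-3)}{4}}}{\pi^{\frac{k(k+2)}{2}}}\sqrt{k+1}\left(\frac{k+1}{k+2}\right)^{\frac{k(k+3)}{4}}\left(\frac{\Gamma\left(\frac{k+1}{2}\right)}{\Gamma\left(\frac{k+2}{2}\right)}\right)^{k(k+1)}.
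\end{equation}
To evaluate it we pass from coefficients to roots, as is done in \cite{LM}. Put $W=\{v\in\R^p\ |\ v_1>\dots>v_p\}$ and $V(v)=\prod_{i<j}(v_i-v_j)$. Mehta's integral (see \cite{FW}), for the first power of $V$, states that
\begin{equation}\label{eq:mehta}
\int_We^{-\|v\|^2/2}\,V(v)\dd v=\frac{(2\pi)^{p/2}}{p!}\prod_{j=1}^p\frac{\Gamma\left(1+\frac j2\right)}{\Gamma\left(\frac32\right)}=2^{\frac p2}\prod_{j=1}^p\Gamma\left(\frac j2\right).
\end{equation}

\begin{prop}
For every $k>0$,
$$\Lambda_k=\frac{2^{k/2}}{\sqrt{k+1}}\prod_{j=2}^{k+1}\Gamma\left(\frac j2\right).$$
Consequently \eqref{eq:LM} equals the constant $a_k$ of Theorem~\ref{thm:main}.
\end{prop}
\begin{proof}
The elementary symmetric polynomials $(\sigma_1,\dots,\sigma_p)$ define an injective map on $W$ with Jacobian $\pm V$. Let $W_0=W\cap\{\sigma_1=0\}$. Then $c=(\sigma_2,\dots,\sigma_p)$ maps $W_0$ bijectively onto $\mathcal R_k$, up to the null set of polynomials with a multiple root. Its Jacobian is $\pm V/\sqrt p$, because $\|\nabla\sigma_1\|=\sqrt p$. On $W_0$ we have $c_1=\sigma_2=-\|v\|^2/2$. Therefore
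$$\Lambda_k=\frac{1}{\sqrt p}\int_{W_0}e^{-\|v\|^2/2}\,V(v)\dd v=\frac{1}{\sqrt{2\pi p}}\int_We^{-\|v\|^2/2}\,V(v)\dd v,$$
where the second equality holds because $W$ and $V$ are invariant under translation along $(1,\dots,1)$. Now \eqref{eq:mehta} gives the value of $\Lambda_k$. The last factor of \eqref{eq:LM} is $\pi^{k(k+1)/2}(b_k)^{-k}$, and substituting both expressions gives \eqref{eq:ab}.
\end{proof}

\begin{rk}\label{rk:misprint}
In the arXiv version of \cite{LM}, the formula for $a_k$ displayed in the introduction differs from \eqref{eq:LM}, which is the one in the body of that paper. At $k=1$ it gives $8/(3\sqrt2\,\pi^{5/2})$, in conflict with the value $8/(3\pi^{5/2})$ stated just after it and proved in \cite{PSC}. Theorem~\ref{thm:main} confirms that \eqref{eq:LM} is the correct formula.
\end{rk}

\end{document}
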